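# Spectral Efficiency of Multi-antenna Links with Limited Tx CSI: Optimal Error Bounds for Non-Gaussian Fading and Any Number of Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

A closed-form approximation is given for the spectral efficiency of a multi-antenna link in a network whose transmitters know only the channels to their own receivers. Its error is at most a constant times $\log(1+\sqrt{M/d})$ nats. Here $M$ is the number of streams, $d\ge\max\{1,\kappa-M\}$, and $\kappa$ is an explicit measure of the receiver's spare degrees of freedom. The constant depends only on a fourth-moment bound and a small-ball bound for the fading. The numbers of antennas, streams and interferers are arbitrary, as are the powers and precoders, and the noise may vanish. No formula that is independent of the fading law has a smaller worst-case error order. The limit theorem of Govindasamy, Bliss and Staelin is a special case. In their regime, their formula remains valid for $o(\sqrt N)$ streams on $N$ receiver antennas, and it can fail beyond that.

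## I. INTRODUCTION

An antenna array lets a receiver separate several data streams while suppressing co-channel interference. The resulting rate depends on the Channel-State-Information (CSI) at the transmitters. A practical assumption, called Tx Link CSI in [1], is that each transmitter knows the channel to its own receiver and no other channel.

Govindasamy, Bliss and Staelin [1, Theorem 1] proved that the spectral efficiency of such a link converges with probability 1 to

$$\sum_{j=1}^M\log(1+\lambda_j^*P_{1j}\gamma_1\beta_\infty)\tag{1}$$

as the number $N$ of receiver antennas grows. Here $P_{1j}$ is a stream power, $\gamma_1$ is the path-loss, $\lambda_j^*$ is a limiting channel eigenvalue, and $\beta_\infty$ solves a fixed-point equation. They assume Rayleigh fading, fixed $M$, a number of interferers and a noise power proportional to $N$, and a limiting distribution of interference powers. No rate of convergence is given.

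The main contribution of this article is a finite-size theorem with none of these assumptions, together with a matching lower bound. It includes the critical case, in which strong interferers use up all of the receiver's degrees of freedom.

The single-stream limit behind (1) goes back to [2] and [3]. When the number of streams is proportional to $N$, the spectral efficiency is a difference of two Kronecker-channel mutual informations. For these, Hachem et al. [4] proved an $O(1/N)$ approximation of the mean and a central limit theorem in Rayleigh fading. Wen et al. [5] obtained first-order equivalents in non-Gaussian fading. Li, Liu and Pan [6] recently proved a central limit theorem for real fading with a finite fourth moment. The results of [4] and [6] are finer than ours where they apply, but they require proportional dimensions, bounded correlation matrices and a fixed signal-to-noise ratio.

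The closest non-asymptotic work concerns ridge regression. Cheng and Montanari [7] approximate resolvent functionals for trace-class covariances, under sub-Gaussian or convex-concentration assumptions; see also [8]. Their error bounds involve conditioning parameters and do not cover a log-determinant perturbation of arbitrary rank and size.

Several ideas in our proof are borrowed. Exposing a determinant row by row is Girko's method (see [9]), and a martingale interpolation over rows is used in [7]. Small-ball bounds for normalized row forms are combined with a second-moment argument in [10]. Expected determinants give capacity bounds in [11] and surrogate designs in [12]. We also use stable polynomials as in [13], and the small-ball method of [14]. The additional ingredients are deterministic bounds on the martingale increments, and an argument that turns the resulting coarse estimate into a sharp one.

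Section II describes the network models, and Section III contains the main result. Section IV shows that it is optimal, using systems with constant path-loss. Section V treats spatially distributed networks, and Section VI concludes.

Logarithms are natural, $\dagger$ is the conjugate transpose, and $\mathbf I$ is an identity matrix. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. The $k$-th elementary symmetric polynomial of the eigenvalues of $S$ is $e_k(S)$.

## II. SYSTEM MODEL

### A. General One-to-One Network

Transmitter 1 sends to a representative receiver with $N$ antennas. Transmitters $2,3,\dots$ are interferers, and there may be infinitely many. Transmitter $i$ has any finite number of antennas, uses Gaussian code-books with covariance $Q_i$, and reaches the representative receiver through the channel $\sqrt{\gamma_i}H_i$. Define

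$$X=[H_2\ H_3\ \cdots],\qquad T=\mathrm{diag}(\gamma_2Q_2,\gamma_3Q_3,\dots),$$

$$R=\sigma^2\mathbf I+XTX^\dagger,\qquad S=\gamma_1H_1Q_1H_1^\dagger .$$

With interference treated as noise, the spectral efficiency is

$$C=\log\det(R+S)-\log\det R.\tag{2}$$

Under Tx Link CSI, $X$ is independent of $(S,T)$. We condition on $(S,T)$ throughout, so the direct channel and the precoding rules are arbitrary. Let $1\le M\le N$ bound the rank of $S$, and let $s_1,\dots,s_M$ be its largest eigenvalues. For the singular-vector precoding of [1], $s_j=\gamma_1P_{1j}\lambda_{1j}$, where $\lambda_{1j}$ is the $j$-th largest squared singular value of $H_1$.

The eigenvalues of $T$ are denoted by $t_l$. We assume $0<\operatorname{tr}T<\infty$. If $\sigma=0$, we also assume $\operatorname{rank}T\ge N$, so that (2) is defined.

The entries $g$ of $X$ are independent, real or complex, and need not be identically distributed. For some $p\ge2$, $\Lambda<\infty$ and $0<\eta\le1$, each satisfies

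$$Eg=0,\qquad E|g|^2=1,\qquad E|g|^{2p}\le\Lambda,\tag{3}$$

$$\sup_{z\in\mathbb C}\Pr\{|g-z|\le\epsilon\}\le\Lambda\epsilon^\eta\qquad(\epsilon>0).\tag{4}$$

Examples include Rayleigh, Nakagami, Weibull, log-normal and constant amplitudes with an independent uniform phase. The case $p=2$ needs only four moments. Constants $c,c_0,c_1$, and those implied by $\lesssim$, depend only on $(p,\Lambda,\eta)$. The value of $c$ may change from line to line.

### B. Spatially Distributed Network

In this model the interferers lie at distances $r_i>0$ from the representative receiver, with $\#\{i:r_i\le r\}\sim\pi\rho r^2$ as $r\to\infty$. This holds for lattices and, with probability 1, for Poisson networks of density $\rho$. The link length is $r_1$, the path-losses are $\gamma_i=r_i^{-\alpha}$ with $\alpha>2$, and $\sigma=0$. Every transmitter puts powers $P_1,\dots,P_M>0$, which may depend on $N$, on its $M$ strongest channel modes.

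## III. PRECODED SYSTEM

### A. A Closed-Form Approximation with Link CSI

Define numbers $q_r=q_r(T)$ by

$$e^{\sigma^2x}\det(\mathbf I+xT)=\sum_{r\ge0}q_r\frac{x^r}{r!}.$$

Our approximation to $C$ is

$$\bar C=\log\sum_{k=0}^M e_k(S)\,\frac{q_{N-k}}{q_N}.\tag{5}$$

To describe its accuracy, define $f$, $\beta$ and $\kappa$ by

$$f(x)=\sigma^2x+\sum_l\frac{t_lx}{1+t_lx},\qquad f(\beta)=N,$$

$$\kappa=\beta f'(\beta)=N-\sum_l\Big(\frac{t_l\beta}{1+t_l\beta}\Big)^2.\tag{6}$$

Each very strong interfering stream lowers $\kappa$ by about one. If $\sigma=0$ and $\operatorname{rank}T=N$, there is no root $\beta$, and we put $\kappa=0$. The finite-size form of (1) is

$$C^*=\sum_{j=1}^M\log(1+s_j\beta/N).$$

In all lemmas, $\sigma>0$ and $T$ has finite size. The first is proved in Appendix A.

*Lemma 1:* We have $E\det R=q_N$ and $E\det(R+S)=\sum_ke_k(S)q_{N-k}$. The numbers $\beta_r=rq_{r-1}/q_r$ are nondecreasing and satisfy $r-1\le f(\beta_r)\le r$. For integers $0\le u<\kappa$,

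$$\beta_{N-u+1}\ge(1-u/\kappa)\beta,\qquad \beta_{N+u}\le\frac{\beta}{1-u/\kappa}.\tag{7}$$

### B. Spectral Efficiency of the Precoded System

*Theorem 1:* Let $d=\max\{1,\ \kappa-M,\ \sigma^2/\|T\|\}$. Every network of Section II-A satisfies

$$\|C-\bar C\|_p\lesssim\log\Big(1+\sqrt{M/d}\Big).\tag{8}$$

If $M<\kappa$, then also

$$0\le C^*-\bar C\le\frac{M^2}{\kappa-M}.\tag{9}$$

In particular, the error in the total rate is always $\lesssim\log(1+M)$, and it is $\lesssim\sqrt{M/\kappa}$ when $M\le\kappa/2$. The error per stream vanishes whenever $M+\kappa\to\infty$.

The proof reveals the rows of $X$ one antenna at a time. For a set $I$ of antennas, let $X_I$ be the corresponding rows, and put

$$Z_I=E[\det(R+S)\mid X_I],\qquad Z_I^0=E[\det R\mid X_I],\qquad C_I=\log(Z_I/Z_I^0).$$

Then $C_\emptyset=\bar C$, and $C_I=C$ when $I$ contains all antennas.

Write $S=AA^\dagger$, where $A$ has $M$ columns. The received vector is $Xz+A\xi$ plus noise, with independent $z\sim\mathcal{CN}(0,T)$ and $\xi\sim\mathcal{CN}(0,\mathbf I)$. For fixed $X$, let $\Sigma_I$ be the covariance of $z$ given the outputs of the antennas in $I$. Let $T_I$ be its covariance when $\xi$ is also given, and put $\tau_I=\sigma^2+\operatorname{tr}T_I$. The next three lemmas are proved in Appendices C, D and E.

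*Lemma 2:* If $I$ is a uniformly random set of $N-\ell$ antennas, independent of $X$, then

$$\|C_I-\bar C\|_p\lesssim\log\big(1+\sqrt{M/(\ell+1)}\big).$$

Moreover, conditionally on any $I$ and $X_I$, we have $\|C-C_I\|_p\lesssim\log(1+M)$.

*Lemma 3:* Suppose $d'=\kappa-M\ge8$, and fix $I$ with $|I|\ge N-d'/8$. For a constant $c_1\ge8$,

$$\Pr\{\|\Sigma_I\|>c_1\kappa^2\tau_I/d'^3\}\lesssim(\log\kappa/d')^p.$$

*Lemma 4:* Let $0<\omega\le1$ and $|I|\ge N-1/\omega$. Conditionally on any $X_I$ for which $\|\Sigma_I\|\le\omega\tau_I/2$,

$$\|C-C_I\|_p\lesssim\min\{1,\sqrt{M\omega}\}.$$

*Proof of Theorem 1:* Suppose first that $\sigma>0$ and $T$ has finite size. Lemma 2 with $\ell=0$ gives

$$\|C-\bar C\|_p\lesssim\log(1+M).\tag{10}$$

This proves (8) if $d\le M^{3/4}$ or if $d$ is bounded by a constant. Otherwise, put $\omega=2/d$ if $d=\sigma^2/\|T\|$, and $\omega=2c_1\kappa^2/d^3$ if $d=\kappa-M$. In the second case $\kappa\le2d^{4/3}$, so $16/d\le\omega\le1$ once $d$ is large.

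Let $\ell=\min\{N,\lfloor1/\omega\rfloor\}$, and choose $I$ as in Lemma 2. If $\ell=N$, then $C_I=\bar C$. In the first case the hypothesis of Lemma 4 always holds, because $\Sigma_I\preceq T$. In the second case it fails with probability $\lesssim(\log d/d)^p$, by Lemma 3. Using the second part of Lemma 2 on the failure event,

$$\|C-\bar C\|_p\lesssim\log(1+\sqrt{M\omega})+\min\{1,\sqrt{M\omega}\}+\frac{\log^2d}{d}.$$

Since $M\omega\lesssim(M/d)(1+M/d)^2$, this gives (8).

For $N-M<r\le N$, Lemma 1 and the fact that $f(x)/x$ decreases give

$$(1-M/\kappa)\frac\beta N\le\frac{\beta_r}{r}\le\frac{\beta_r}{f(\beta_r)}\le\frac\beta N.$$

Since $q_{r-1}/q_r=\beta_r/r$, substitution in (5) yields $(1-M/\kappa)^Me^{C^*}\le e^{\bar C}\le e^{C^*}$. This implies (9).

In general, keep finitely many interferers, add $\epsilon$ to $\sigma^2$, and pass to the limit by Fatou's lemma. The series defining $R$ converges with probability 1 because its expected trace is finite. If $\sigma=0$, then $R$ is invertible with probability 1, because a nonzero polynomial in independent atomless variables vanishes with probability 0. The numbers $q_r$ and $\|T\|$ converge. So do $\beta$ and $\kappa$ when the root exists, and when it does not, (10) suffices. ∎

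*Corollary 1:* Let $N\to\infty$ with $\sigma^2/N\to\bar\sigma^2$. Suppose that the counting measure of the interfering stream powers, divided by $N$, converges weakly to a finite measure $H$ on $[0,\infty)$. Assume $\bar\sigma>0$ or $H((0,\infty))>1$. Then $\beta$ tends to the root $\beta_\infty$ of

$$1=\bar\sigma^2\beta_\infty+\int\frac{t\beta_\infty}{1+t\beta_\infty}\,dH(t).$$

In $L^p$, we have $C-\bar C\to0$ if $M=o(N)$, and $C-C^*\to0$ if $M=o(\sqrt N)$. If $M$ is fixed and $p>2$, both limits hold with probability 1.

*Proof:* The functions $f/N$ and $f'/N$ converge locally uniformly on $(0,\infty)$. Hence $\beta\to\beta_\infty$, and $\kappa/N$ has a positive limit. Now apply Theorem 1. For fixed $M$ and $\kappa\ge\epsilon N$, Markov's inequality bounds the deviation probabilities by $O(N^{-p/2})$, so the Borel–Cantelli lemma applies. This also covers random $T$ satisfying the hypothesis with probability 1. ∎

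In the setting of [1], $s_j/N\to\gamma_1P_{1j}\lambda_j^*$, so Corollary 1 contains (1).

## IV. APPLICATION TO CONSTANT PATH-LOSS SYSTEMS

### A. Optimality of the Error Bound

Equal-power interferers show that the order in (8) cannot be improved for any $M$ and $\kappa$, even by changing (5).

*Theorem 2:* Fix integers $M\ge1$ and $k\ge0$, and $0<\epsilon<1/2$. There is a constant path-loss network with $\operatorname{rank}S\le M$, $|\kappa-k|<\epsilon$ and $\sigma^2<\|T\|$ that has the following property. For every real number $a$,

$$\|C-a\|_2\gtrsim\log\big(1+\sqrt{M/d}\big)$$

holds for Rayleigh fading or for real Gaussian fading. The implied constant is absolute.

*Proof:* Take $L\ge M$ single-antenna interferers of received power $t$, with $\sigma=1$ and $N=L+k$. Let $S$ be $s$ times the projection on the last $m\le M$ coordinates. Let $s\to\infty$ and then $t\to\infty$. Then $\kappa\to k$. After subtraction of a constant that does not depend on the fading law, $C$ converges with probability 1 to

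$$W=\log G(N-m)-\log G(N).$$

Here $G(r)$ is the product of the nonzero squared singular values of the first $r$ rows of $X$. By Fatou's lemma, it suffices to prove the bound for $W$ with $L$ large.

By Bartlett's decomposition [15], $G(r)$ is distributed as a product of independent factors indexed by $|r-L|<i\le\max(r,L)$. Factor $i$ is a sum of $i$ independent copies of $|g|^2$. Its mean logarithm in the complex case exceeds that in the real case by

$$\delta_i=\psi(i)-\psi(i/2)-\log2=\tfrac12\big[\psi(\tfrac{i+1}2)-\psi(\tfrac i2)\big]\in\big[\tfrac1{2i},\tfrac1i\big],$$

where $\psi$ is the digamma function. Put $D(r)=\sum_{i\le r}\delta_i$. As $L\to\infty$, the difference between the two means of $W$ tends to $D(k)-D(|k-m|)$. One of the two errors is at least half the absolute value of the difference.

If $M>k$, one of the choices $m=k$ and $m=M$ makes this absolute value at least $\frac12\max\{D(k),D(M-k)\}\gtrsim\log(1+M)$.

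If $M\le k$, take $m=M$ and put

$$v=\sum_{i=k-M+1}^k\frac1i\ \ge\ \log\Big(1+\frac M{k-M+1}\Big).$$

The limiting difference of means is at least $v/2$. In the complex case, $e^W$ is Wilks' statistic, a product of independent $\mathrm{Beta}(i,L)$ variables with $k-M<i\le k$. So the variance of $W$ tends to $\sum_i\psi'(i)\ge v$. The larger error is therefore $\gtrsim v+\sqrt v$, which is the required bound. ∎

For $M\le\kappa/2$, the variance computation shows that Rayleigh fading alone attains the order $\sqrt{M/\kappa}$.

### B. Necessity of the Other Conditions

The range $M=o(\sqrt N)$ for $C^*$ is also sharp. Take $\sigma=0$ and $2N$ unit-power interferers. Then $\beta=1$, $\kappa=N/2$ and $q_r=(2N)!/(2N-r)!$. As all $s_j\to\infty$,

$$C^*-\bar C\to\sum_{i=1}^M\log(1+i/N)\ge\frac{M^2}{4N}.$$

For $M$ of order $\sqrt N$, it follows that $C-\bar C$ tends to zero while $C-C^*$ does not.

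Condition (4) cannot simply be omitted. Take $N=S=1$ and one interferer with beamforming vector $(1,-1)$, so that $R=\sigma^2+|g_1-g_2|^2$. If $g_1,g_2$ are IID with an atom, then $C=\log(1+\sigma^{-2})$ with a fixed positive probability. Meanwhile $\bar C\le\log(3/2)$ for all $\sigma$.

## V. APPLICATION TO SPATIALLY DISTRIBUTED NETWORKS

In [1], the spatial formula is obtained as an approximation, by taking a limit in a disc with rescaled noise and then neglecting two terms. Theorem 1 applies directly to the infinite noiseless network, with a growing number of streams.

*Theorem 3:* In the model of Section II-B, let $N\to\infty$ with $M=o(N)$. Put $G_\alpha=\big(\frac{\alpha}{2\pi}\sin\frac{2\pi}\alpha\big)^{\alpha/2}$. Then $\kappa/N\to2/\alpha$ and $\|C-\bar C\|_p=O(\sqrt{M/N})$. Furthermore, uniformly in the direct channel,

$$\left\|C-\sum_{j=1}^M\log\left(1+\frac{\lambda_{1j}}NP_jG_\alpha\Big[\frac N{\pi\rho r_1^2\sum_iP_i^{2/\alpha}}\Big]^{\alpha/2}\right)\right\|_p=o(M).$$

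*Proof:* We have $f(x)=\sum_j\Phi(xP_j)$, where $\Phi(u)=\sum_{i\ge2}(1+r_i^\alpha/u)^{-1}$. Integration by parts and dominated convergence give, as $u\to\infty$,

$$\Phi(u)\sim\int_0^\infty\frac{2\pi\rho r\,dr}{1+r^\alpha/u}=\pi\rho(u/G_\alpha)^{2/\alpha}.$$

For every $\epsilon>0$, the two sides therefore differ by at most $\epsilon u^{2/\alpha}+O_\epsilon(1)$, for all $u\ge0$.

Let $\beta_*=G_\alpha[N/(\pi\rho\sum_iP_i^{2/\alpha})]^{\alpha/2}$. Since $M=o(N)$, we get $f(y\beta_*)/N\to y^{2/\alpha}$ for all $y>0$. These functions are concave, so their derivatives converge locally uniformly. Hence $\beta/\beta_*\to1$ and $\kappa/N\to2/\alpha$. Now apply (8) and (9). Replacing $\beta$ by $\beta_*$ changes $C^*$ by at most $M|\log(\beta/\beta_*)|$. ∎

## VI. SUMMARY AND CONCLUSIONS

With Tx Link CSI, the spectral efficiency is approximated by the logarithm of a ratio of expected determinants, which does not depend on the fading law. The worst-case error has order $\sqrt{M/\kappa}$ for $M\le\kappa/2$ and rises to order $\log(1+M)$ when $M$ reaches $\kappa$. It never exceeds that order, however disparate the powers are.

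The constants have not been optimized, and the cross channels are assumed to have independent, centered entries. The logarithmic lower bound concerns formulas that do not use the fading law. We have not determined the best error for $M\ge\kappa$ when the formula may depend on that law.

## APPENDIX

### A. Proof of Lemma 1 on Expected Determinants

*1) Conditional covariances:* Let $y_j=(x_j,a_j)$ be row $j$ of $Y=[X\ A]$. Let $\Pi_I$ be the covariance of $(z,\xi)$ given the outputs in $I$, so that its upper left block is $\Sigma_I$. Let $\Delta(I)$ and $\Delta^0(I)$ be the principal minors of $R+S$ and $R$ on $I$. For disjoint $I,J$, the Schur complement and linear estimation formulas give

$$\Delta(I\cup J)=\Delta(I)\det(\sigma^2\mathbf I+Y_J\Pi_IY_J^\dagger),\tag{11}$$

$$y\Pi_{I\cup J}y^\dagger=\min_w\big\{(y-wY_J)\Pi_I(y-wY_J)^\dagger+\sigma^2\|w\|^2\big\}.\tag{12}$$

Conditioning on $k$ further Gaussian scalars decreases a covariance by a positive semidefinite matrix of rank at most $k$. In particular, $\Sigma_I-T_I$ is positive semidefinite with rank at most $M$.

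By (11), each determinant is affine in each $y_j^\dagger y_j$. Hence rows of $X$ that are averaged out may be replaced by standard complex Gaussian rows.

For an $m$-row matrix $X$, the Cauchy–Binet formula gives

$$\det(\sigma^2\mathbf I+XTX^\dagger)=\sum_{|U|=|W|=|W'|}\sigma^{2(m-|U|)}\det X_{UW}\det T_{WW'}\,\overline{\det X_{UW'}}.\tag{13}$$

Distinct minors of $X$ are orthogonal, and $E|\det X_{UW}|^2=|U|!$. So (13) has mean $\sum_k\binom mk\sigma^{2(m-k)}k!\,e_k(T)=q_m$. For Gaussian $X$ we may diagonalize $S$. Expanding $\det(R+S)$ in principal minors of $R$ then gives the formula for its mean.

*2) A monotonicity property:* Define the positive semidefinite matrix $\Gamma_m(T)$ by

$$E[\det(\sigma^2\mathbf I+XTX^\dagger)\mid x_1]=\sigma^2q_{m-1}+\frac{q_m}m\,x_1\Gamma_m(T)x_1^\dagger .$$

For a unit vector $v$, let $T^v$ be the compression of $T$ to $v^\perp$. Then

$$\operatorname{tr}\Gamma_m(T)=m-\sigma^2\beta_m,\qquad v^\dagger\Gamma_m(T)v=1-\frac{q_m(T^v)}{q_m(T)}.\tag{14}$$

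The first identity follows by averaging over $x_1$. For the second, rotate $v$ to the first coordinate vector and set $x_1=v^\dagger$ in (13). The terms with $1\in U$ have mean

$$\sum_k\binom{m-1}{k-1}\sigma^{2(m-k)}(k-1)!\,[e_k(T)-e_k(T^v)]=\frac{q_m(T)-q_m(T^v)}m .$$

In particular, $\Gamma_m(T)\preceq\mathbf I$. If $v$ is an eigenvector with eigenvalue $t$, then $q_m(T)=q_m(T^v)+mtq_{m-1}(T^v)$, and so

$$v^\dagger\Gamma_m(T)v=\frac{t\beta_m(T^v)}{1+t\beta_m(T^v)}.\tag{15}$$

*Lemma 5:* If $T'-T$ is positive semidefinite with rank at most $k$, then

$$\Gamma_{m+k}(T')\succeq\Gamma_m(T),\qquad\beta_{m+k}(T')\ge\beta_m(T),\qquad\|\Gamma_{m+k}(T')-\Gamma_m(T)\|_*\le k.$$

*Proof:* It suffices to treat $k=1$ and $T'=T+ww^\dagger$, where $w$ may be zero. The polynomial

$$h(x,y,z)=\det(\mathbf I+xT+yvv^\dagger+zww^\dagger)$$

is stable, meaning that it is nonzero when $x,y,z$ all have positive imaginary part. Indeed, taking imaginary parts shows that a null vector would be annihilated by $T$, $v^\dagger$ and $w^\dagger$, and so would be zero.

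The operator $\sigma^2+\partial_x$ preserves stability. This is because $\partial_xh/h=\sum_i(x-x_i)^{-1}$, summed over the roots in $x$, is either non-real or zero. Hence

$$\partial_x^m(e^{\sigma^2x}h)=\Psi_0(x,z)+y\Psi_1(x,z)$$

has no zeros in the same region.

At the origin, $\Psi_0=q_m(T)>0$ and $\Psi_1=q_m(T^v)$. Near the origin, $\Psi_1/\Psi_0$ must therefore have nonpositive imaginary part when $\operatorname{Im}x,\operatorname{Im}z>0$. It follows that $\partial(\Psi_1/\Psi_0)\le0$ at the origin, where $\partial=\partial_x+(m+1)\partial_z$.

Since $h$ is affine in $z$, setting $z=x$ shows that $\partial\Psi_0=q_{m+1}(T')$ and $\partial\Psi_1=q_{m+1}(T'^v)$ at the origin. The first claim now follows from (14). The second follows by applying the first to $T\oplus1$ and $T'\oplus1$ and using (15). The third follows from the first two and the trace formula in (14). ∎

*3) Location of $\beta_r$:* Lemma 5 with $T'=T$ shows that $\beta_r$ is nondecreasing. Put $\beta_0=0$, and let $v$ be an eigenvector of $T$. By the recursion preceding (15), $\beta_m(T)$ is a weighted average of $\beta_m(T^v)$ and $\beta_{m-1}(T^v)$. Together with Lemma 5, this gives

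$$\beta_m(T)\le\beta_m(T^v)\le\beta_{m+1}(T).$$

Summing (15) over an eigenbasis and using (14) gives $f(\beta_m)\le m\le f(\beta_{m+1})$. (This is a form of Darroch's theorem on the mode of a Bernoulli sum [16].)

Finally, $f$ is concave in $x$ and convex in $1/x$. Therefore

$$N+\kappa(1-\beta/x)\le f(x)\le N+\kappa(x/\beta-1),$$

which yields (7). ∎

### B. Logarithms of Quadratic Forms

Let $x$ be a row of $X$. We use three standard tools. First, by [17, Lemma B.26] and Rosenthal's inequality,

$$\|xBx^\dagger-\operatorname{tr}B\|_p\lesssim\|B\|_F,\qquad\|xv\|_{2p}\lesssim\|v\|.\tag{16}$$

The second bound holds for any vector of distinct entries of $X$.

Second, martingale differences $D_i$ satisfy the Burkholder and Rosenthal inequalities [18]:

$$\Big\|\sum D_i\Big\|_p^2\lesssim\sum\|D_i\|_p^2,\qquad E\Big|\sum D_i\Big|^p\lesssim E\Big(\sum E[D_i^2\mid\text{past}]\Big)^{p/2}+\sum E|D_i|^p.\tag{17}$$

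Third, let $h$ be a convex 1-Lipschitz function of independent complex variables bounded by $a$. Talagrand's inequality [19, Theorem 2.1.13] states that $\Pr\{|h-Eh|\ge at\}\le ce^{-t^2/c}$.

A *form* is a random variable $\phi=\nu+\|b+xV\|^2$ with $\nu\ge0$ and $E\phi=1$. Its *quadratic part* is $B=VV^\dagger$, and its *offset* is $\mu=\|b\|^2$.

*Lemma 6:* (i) Every form satisfies $E\phi^{-\eta/16}\lesssim1$.

(ii) Let $\phi,\phi_0$ be forms in $x$, with quadratic parts $B,B_0$ and offsets $\mu,0$. Suppose $\|B\|,\|B_0\|\le\omega\le1$. Put $u=\omega+\mu+\|B-B_0\|_*$, so that $u\le4$. Then $\|\phi-1\|_p\lesssim\sqrt\omega$, and

$$\|\log\phi-\log\phi_0\|_p\lesssim\sqrt{\omega u},\qquad|E\log\phi-E\log\phi_0|\lesssim\omega\sqrt u.$$

*Proof:* (i) A form is a convex combination of 1 and variables $|z+xv|^2$ with $|z|^2+\|v\|^2=1$. By convexity, it suffices to show that $\Pr\{|z+xv|\le\epsilon\}\lesssim\epsilon^{\eta/4}$ for $\epsilon\le1/4$.

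If $\|v\|\le\sqrt\epsilon$, this follows from Chebyshev's inequality. Otherwise, the event confines $xv'$ to a disc of radius $\sqrt\epsilon$, where $v'=v/\|v\|$. If some $|v_k'|\ge\epsilon^{1/4}$, condition on the other entries and use (4). If not, the real or the imaginary part of $xv'$ has variance at least $1/2$, and the Berry–Esseen theorem gives a bound $\lesssim\epsilon^{1/4}$.

(ii) We have $\|B\|_F^2\le\omega$, $\|B-B_0\|_F^2\le\omega u$ and $\|Vb^\dagger\|^2\le\omega\mu$. So (16) gives

$$\|\phi-1\|_p+\|\phi_0-1\|_p\lesssim\sqrt\omega,\qquad\|\phi-\phi_0\|_p\lesssim\sqrt{\omega u}.$$

Let $\lambda(t)$ equal $\log t$ for $t\ge1/64$, continued by its tangent line below $1/64$. Then $\lambda$ is Lipschitz, and

$$|\lambda(s)-\lambda(t)-(s-t)|\lesssim|s-t|\,(|s-1|+|t-1|).$$

Since $E\phi=E\phi_0$, both claims hold with $\lambda$ in place of $\log$.

The remainder $r=\lambda(\phi)-\log\phi$ lies between 0 and $1_{\{\phi<1/64\}}\log(1/\phi)$. By (i) and Cauchy–Schwarz,

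$$E(r+r^p)\lesssim\Pr\{\phi<1/64\}^{1/2}.$$

If $\mu>1/2$, the event $\phi<1/64$ forces $|xVb^\dagger|\ge\sqrt\mu/2$. This has probability $\lesssim\omega^p$ by (16), which suffices because $u>1/2$.

For $\mu\le1/2$, a case that includes $\phi_0$, we show that the probability is at most $ce^{-1/(c\omega)}$. This suffices because $u\ge\omega$. We may assume that $\omega$ is small and $\nu<1/4$, so that $\|V\|_F^2\ge1/4$.

By (3), there is a constant $a$ such that every entry has $\Pr\{|g|\le a\}\ge3/4$ and $\operatorname{Var}(g\mid|g|\le a)\ge1/2$. Let $\mathcal K$ index the entries of $x$ with modulus at most $a$. The rows $V_k$ of $V$ have $\|V_k\|^2\le\omega$. Hoeffding's inequality therefore gives $\sum_{k\in\mathcal K}\|V_k\|^2\ge1/8$, except with probability $e^{-1/(c\omega)}$.

Condition on such a set $\mathcal K$ and on the entries outside it. Then $h=\|b+xV\|$ is convex and $\sqrt\omega$-Lipschitz, with $Eh^2\ge1/16$. Talagrand's inequality gives $\operatorname{Var}h\lesssim\omega$, hence $Eh\ge1/5$. Applying it again gives $\Pr\{h<1/8\}\le ce^{-1/(c\omega)}$. ∎

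### C. Proof of Lemma 2 on Revealing the Antennas

Fix $I$ and $X_I$. Let $J$ be the complement of $I$, with $m=|J|$, and write $-j$ for the set of all antennas except $j$. By (11), for $j\in J$,

$$\phi_j=\frac{Z_{I\cup\{j\}}}{Z_I}=\frac{E[\Delta(-j)(\sigma^2+y_j\Pi_{-j}y_j^\dagger)\mid X_I,x_j]}{Z_I}=\nu_j+y_jG_jy_j^\dagger,\tag{18}$$

where $G_j=E[\Delta(-j)\Pi_{-j}\mid X_I]/Z_I$. This is a form in $x_j$. Its quadratic part $B_j$ is the upper left block of $G_j$, and its offset is $\mu_j=(0,a_j)G_j(0,a_j)^\dagger$. The corresponding form $\phi_j^0=Z^0_{I\cup\{j\}}/Z_I^0$ has offset 0 and quadratic part $B^0=\Gamma_m(T_I)/m$.

We prove the following deterministic bounds, taking the averaged rows to be Gaussian:

$$\sum_{j\in J}\|B_j\|\le1,\qquad\sum_{j\in J}\mu_j\le M,\tag{19}$$

$$\|B_j\|\le\frac2m,\qquad\|B_j-B^0\|_*\le\mu_j+\frac{4M}m\qquad(m\ge2M).\tag{20}$$

*1) The quadratic parts:* Let $F$ be the vector of maximal minors of $[\sigma\mathbf I\ \ Y_J\Pi_I^{1/2}]$, scaled so that $E\|F\|^2=1$. Then $\phi_j=E[\|F\|^2\mid x_j]$. By Cauchy–Binet,

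$$F=\sum_{|U|=|W|}\det(X_{UW})F_{UW},$$

where $U\subseteq J$ and the vectors $F_{UW}$ are deterministic.

The weight $w_U=|U|!\sum_W\|F_{UW}\|^2$ is the mean square of the part of $F$ that is linear in exactly the rows in $U$. These weights sum to 1 and are unchanged by a unitary change of column basis. In any such basis,

$$(B_j)_{11}=E\Big\|\frac{\partial F}{\partial X_{j1}}\Big\|^2=\sum_{U\ni j,\ W\ni1}(|U|-1)!\,\|F_{UW}\|^2\le\sum_{U\ni j}\frac{w_U}{|U|}.$$

So the right side bounds $\|B_j\|$, and its sum over $j$ is at most 1.

*2) The offsets:* Multiply each $a_j$, $j\in J$, by a complex number $z_j$. By (18), $E\|F\|^2$ is affine in each $|z_j|^2$, with partial derivative $\mu_j$ when all $z_j=1$.

If all $z_j$ equal $z$, then $F=\sum_{k\le M}z^kF^{(k)}$, because $A$ has rank at most $M$. The mean $E\|F\|^2$ depends only on $|z|$, so it equals $\sum_k|z|^{2k}E\|F^{(k)}\|^2$. Its derivative in $|z|^2$ at 1 is at most $M$. This completes the proof of (19).

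*3) Comparison with $B^0$:* Let $m\ge2M$ and $m'=m-M$. Rotate the rows in $J\setminus\{j\}$ unitarily so that at most $M$ of them have nonzero mean. Condition on $M$ rows that include these, and let $\Sigma'$ be the resulting covariance of $z$.

The other $m'-1$ averaged rows are centered. By (11) and the definition of $\Gamma_{m'}$, the matrix $B_j/(1-\mu_j)$ is therefore a weighted average of the matrices $\Gamma_{m'}(\Sigma')/m'$. This gives $\|B_j\|\le2/m$.

Both $\Sigma_I-\Sigma'$ and $\Sigma_I-T_I$ are positive semidefinite with rank at most $M$. By Lemma 5, the trace-norm distances from $\Gamma_{m+M}(\Sigma_I)$ to $\Gamma_{m'}(\Sigma')$ and to $\Gamma_m(T_I)$ are at most $2M$ and $M$. Hence

$$\Big\|\frac{\Gamma_{m'}(\Sigma')}{m'}-B^0\Big\|_*\le\frac{3M}m+m'\Big(\frac1{m'}-\frac1m\Big)=\frac{4M}m,$$

which proves (20).

*4) Summation:* Choose the next antenna $j$ uniformly from $J$. The increment of $C_I$ is $D=\log\phi_j-\log\phi_j^0$. Expectations in this step are conditional on the past.

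If $m\ge2M$, apply Lemma 6 with $\omega=2/m$. By (19) and (20), the average of $u$ over $j$ is at most $8M/m$. Thus

$$|ED|\lesssim\sqrt M\,m^{-3/2},\qquad ED^2\lesssim Mm^{-2},\qquad E|D|^p\lesssim Mm^{-1-p/2}.$$

If $m<2M$, use $\omega=\max\{\|B_j\|,1/m\}$, whose average is at most $2/m$. All three quantities are then $\lesssim1/m$.

Sum over $m>\ell$, and apply the second inequality in (17) to the centered increments. The total is $\lesssim\sqrt{M/\ell}$ if $\ell\ge2M$, and $\lesssim\log(2+M/(\ell+1))$ otherwise. This is the first claim. Starting from any $I$ and $X_I$ and summing over all remaining steps gives the second. ∎

### D. Proof of Lemma 3 on the Residual Interference

Put $\ell=\lfloor d'/8\rfloor$, $N'=|I|\ge N-\ell$, $\Omega=\kappa/d'$ and $h=N/\beta$. Since $M+3\ell<\kappa\le N$, Lemma 1 gives

$$\frac\beta{2\Omega}\le\beta_r\le2\beta\qquad(N-M-3\ell<r\le N+\ell).\tag{21}$$

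For fixed $J\subset I$ with $|J|\le2\ell$,

$$\Big\|\log\frac{\Delta(I)}{\Delta(I\setminus J)}-\log\frac{E\Delta(I)}{E\Delta(I\setminus J)}\Big\|_p\lesssim\log\kappa.\tag{22}$$

To see this, apply (10), which used only Lemma 2, twice to the array $I$. The second time, add $t$ times the coordinate projection on $J$ to the signal covariance. Subtract, let $t\to\infty$, and use Fatou's lemma.

Call an event negligible if its probability is $\lesssim(\log\kappa/d')^p$. A deviation larger than $\ell$ in (22) is negligible, and so is any event of probability at most $ce^{-\ell/c}$.

*1) A lower bound on $\tau_I$:* Append $\ell$ independent Gaussian rows to $I$, and call the result $I^+$. By (11) with $A=0$, the ratio $\Delta^0(I^+)/\Delta^0(I)$ is at most $\tau_I^\ell$ times a product of $\ell$ successive forms. This product has mean 1, so it exceeds $e^\ell$ with negligible probability.

By (21), $q_{N'+\ell}/q_{N'}\ge(h/4)^\ell$. The argument for (22) also applies to $\Delta^0$ on $I^+$. Outside a negligible event, it follows that

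$$\tau_I\ge h/(4e^2).\tag{23}$$

*2) Selecting rows with small residuals:* Average over all $J\subset I$ of size $2\ell$. Let $S_I$ be the principal submatrix of $S$ on $I$. By Lemma 1 and (21), the average of $E\Delta(I\setminus J)$ is

$$\sum_{k\le M}e_k(S_I)\frac{\binom{N'-k}{2\ell}}{\binom{N'}{2\ell}}q_{N'-k-2\ell}=\frac{(N'-2\ell)!}{N'!}\sum_{k\le M}e_k(S_I)q_{N'-k}\prod_{i=0}^{2\ell-1}\beta_{N'-k-i}\ge\frac{E\Delta(I)}{(2\Omega h)^{2\ell}}.$$

Fix a set $J$ that attains at least this average.

Reveal $I\setminus J$, and then reveal $J$ one row at a time. At each step, choose the unrevealed row with the largest value of $\sigma^2+E_{x_j}y_j\Pi y_j^\dagger$, where $\Pi$ is the current conditional covariance. The chosen values satisfy $\theta_1\ge\dots\ge\theta_{2\ell}\ge\tau_I$. By (11),

$$\Delta(I)/\Delta(I\setminus J)=\prod_{i=1}^{2\ell}\theta_i\phi_i,$$

where each $\phi_i$ is a form given the past.

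Lemma 6(i) and Markov's inequality give $\prod\phi_i\ge c^{-\ell}$ outside a negligible event. With (22), we obtain $\theta_{\ell+1}^\ell\tau_I^\ell\le(c\Omega h)^{2\ell}$. By (23),

$$\theta:=\theta_{\ell+1}\lesssim\Omega^2\tau_I.\tag{24}$$

*3) The operator norm:* Condition on everything revealed before step $\ell+1$, and let $\Pi$ be the covariance at that time. The remaining $\ell$ rows are independent, have their original laws, and satisfy $\sigma^2+Ey_j\Pi y_j^\dagger\le\theta$.

Put $\zeta_j(w)=y_j\Pi^{1/2}w$, and let $v(w)$ be the part of $\Pi^{1/2}w$ in the coordinates of $z$. The information form of the covariance update gives

$$\|\Sigma_I\|=\sup_{w\ne0}\frac{\|v(w)\|^2}{\|w\|^2+\sigma^{-2}\sum_j|\zeta_j(w)|^2}.\tag{25}$$

Define

$$\mathcal W=\{w:\|v(w)\|=1,\ \|w\|^2\le\epsilon^2\ell/\theta\},\qquad\chi(\zeta)=\min(1,|\operatorname{Re}\zeta|)+\min(1,|\operatorname{Im}\zeta|).$$

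On $\mathcal W$ we have $E|\zeta_j|^2\ge1$, so Lemma 6(i) gives $E\chi(\zeta_j)\ge c_0>0$. Let $\varepsilon_j$ be independent random signs. Applying the symmetrization and contraction inequalities [20] to the two terms of $\chi$ gives

$$E\sup_{\mathcal W}\Big|\sum_j\big(\chi(\zeta_j)-E\chi(\zeta_j)\big)\Big|\le8\epsilon\sqrt{\ell/\theta}\ E\Big\|\sum_j\varepsilon_jy_j\Pi^{1/2}\Big\|\le8\epsilon\ell.$$

Take $\epsilon=c_0/32$. Changing one row changes the supremum by at most 2. By the bounded differences inequality, the supremum is at most $c_0\ell/2$ except with probability $e^{-\ell/c}$.

Since $\chi(\zeta)\le2|\zeta|$, we then have $\sum_j|\zeta_j|^2\ge c_0^2\ell/16$ throughout $\mathcal W$. By (25), $\|\Sigma_I\|\lesssim\max\{\theta,\sigma^2\}/\ell=\theta/\ell$. Combining this with (24) proves the lemma. ∎

### E. Proof of Lemma 4 on the Last Antennas

All expectations are conditional on $X_I$. Let $J$ be the complement of $I$. Revealing rows of $J$ lowers each of $\operatorname{tr}T_I$ and $\operatorname{tr}\Sigma_I$ by at most $|J|\,\|\Sigma_I\|\le\tau_I/2$. Hence, for $j\in J$ and for all values of those rows,

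$$\|T_{-j}\|\le\|\Sigma_{-j}\|\le\omega\tau_{-j},\qquad\sigma^2+\operatorname{tr}\Sigma_{-j}\ge\tfrac12(\sigma^2+\operatorname{tr}\Sigma_I).\tag{26}$$

*1) Fluctuations:* Put $\pi_j=(0,a_j)\Pi_{-j}(0,a_j)^\dagger$ and $\theta_j=\sigma^2+\operatorname{tr}\Sigma_{-j}+\pi_j$. By (11), $C$ equals $\log\phi-\log\phi_0$ plus a term that does not involve $x_j$. Given the other rows, $\phi$ and $\phi_0$ are forms with

$$B=\Sigma_{-j}/\theta_j,\qquad B_0=T_{-j}/\tau_{-j},\qquad\mu=\pi_j/\theta_j.$$

By (26), both quadratic parts have norm at most $\omega$, and $\operatorname{tr}(\Sigma_{-j}-T_{-j})\le M\omega\tau_{-j}$. Therefore $\|B-B_0\|_*\le2M\omega+\mu$, and $u\le3M\omega+2\mu$ in Lemma 6.

To bound $\mu$, let $O$ be the orthogonal projection on the column space of $A_J$, so that $\sum_jO_{jj}\le M$. Suppose $O_{jj}\le1/2$. The identity $OA_J=A_J$ gives

$$a_j=wA_{J\setminus\{j\}}\quad\text{with}\quad\|w\|^2=\frac{O_{jj}}{1-O_{jj}}\le2O_{jj}.$$

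Using this $w$ in (12),

$$\pi_j\le\sigma^2\|w\|^2+wX_{J\setminus\{j\}}\Sigma_IX_{J\setminus\{j\}}^\dagger w^\dagger.$$

Expand $\Sigma_I$ in eigenvectors and apply the second bound in (16). This gives $\|\pi_j\|_p\lesssim O_{jj}(\sigma^2+\operatorname{tr}\Sigma_I)$, and so $\|\mu\|_p\lesssim O_{jj}$ by (26). The last bound is trivial if $O_{jj}>1/2$.

Let $E_j$ denote expectation over $x_j$. Lemma 6 now gives

$$\|C-E_jC\|_p^2\lesssim\omega\|u\|_{p/2}\lesssim\omega\min\{1,\ M\omega+O_{jj}\}.$$

The Doob martingale differences of $C$ are conditional expectations of the variables $C-E_jC$. Using (17) and $|J|\omega\le1$, we obtain

$$\|C-EC\|_p^2\lesssim\min\{1,M\omega\}.\tag{27}$$

*2) The mean:* Put $U=\det(R+S)/Z_I$ and $U_0=\det R/Z_I^0$. Both have mean 1, and $C-C_I=\log(U/U_0)$. Each is a product of $|J|$ successive forms. By (18) and (26), their quadratic parts have norm at most $\omega$. Lemma 6 therefore gives

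$$\max\{EU^2,\ EU_0^2\}\le(1+c\omega)^{|J|}\lesssim1.$$

By Jensen's inequality, $E[U_0(C-C_I)]\le0\le E[U(C-C_I)]$. Equivalently,

$$-E[U(C-EC)]\le EC-C_I\le-E[U_0(C-EC)].$$

Cauchy–Schwarz gives $|EC-C_I|\lesssim\|C-EC\|_2$, and (27) completes the proof. ∎
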